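\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\RR{{\mathbb R}}
\newcommand\EE{{\mathbb E}}
\newcommand\Var{\operatorname{Var}}

\title{Hard edge tails by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\Lambda$ for the scaling limit of the least point of the $(\beta,a)$-Laguerre ensemble, and put $\gamma=\frac{\beta}{2}(a+1)-1$. We give a short proof that, for all $\beta>0$ and $a>-1$,
$$
P(\Lambda>\lambda)=e^{-\frac{\beta}{2}\lambda+2\gamma\sqrt{\lambda}}\,
\lambda^{-\frac{\gamma(\gamma+1-\beta/2)}{2\beta}}\,{\mathfrak e}(\beta,a)\,\bigl(1+O(\lambda^{-1/2})\bigr)
$$
as $\lambda\uparrow\infty$, with ${\mathfrak e}(\beta,a)>0$. This is the theorem of Ram\'irez, Rider and Zeitouni, with the rate recently found by Liu and Zhang. The proof applies one integration by parts formula to two test functions. It needs neither stochastic calculus nor correlation inequalities. A variant of the same computation evaluates the constant.
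\end{abstract}

\section{Introduction}

The smallest singular value of a nearly square Gaussian matrix is rarely much larger than its typical size. The probability that it is has been computed very precisely, for the classical ensembles and for their general beta versions. The aim of this note is to obtain those asymptotics by calculus alone.

\medskip

Fix $\beta>0$ and $a>-1$, and set $\gamma=\frac{\beta}{2}(a+1)-1>-1$. The $(\beta,a)$-Laguerre ensemble is the law on $(\RR_+)^n$ with density proportional to
\begin{equation}\label{density}
\prod_{i<j}|\lambda_i-\lambda_j|^{\beta}\,\prod_{i=1}^n\lambda_i^{\gamma}e^{-\frac{\beta}{2}\lambda_i}.
\end{equation}
By Theorem 1 of Ram\'irez-Rider \cite{RR}, there is a random variable $\Lambda$ with values in $(0,\infty)$ such that
\begin{equation}\label{limit}
n\lambda_{\min}\longrightarrow\Lambda\quad\mbox{in distribution as } n\uparrow\infty.
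\end{equation}
This defines $\Lambda$, and it is the only outside result used in proving the following.

\begin{theorem}\label{main}
There is a constant ${\mathfrak e}(\beta,a)\in(0,\infty)$ such that, as $\lambda\uparrow\infty$,
\begin{equation}\label{result}
P(\Lambda>\lambda)=e^{-\frac{\beta}{2}\lambda+2\gamma\sqrt{\lambda}}\,
\lambda^{-\frac{\gamma(\gamma+1-\beta/2)}{2\beta}}\,{\mathfrak e}(\beta,a)\,\bigl(1+O(\lambda^{-1/2})\bigr).
\end{equation}
\end{theorem}

With error $o(1)$, this is the main theorem of Ram\'irez-Rider-Zeitouni \cite{RRZ}.\footnote{The scaling in \eqref{limit} is printed as $n^2\lambda_{\min}$ in \cite{RRZ}. For the density \eqref{density} the factor is $n$, as the case $\gamma=0$ of \eqref{shift} confirms.} They state it for the probability that the diffusion
$$
dx=db+\Bigl(\tfrac{\beta}{4}(a+\tfrac12)-\tfrac{\beta}{2}\sqrt{\lambda}\,e^{-\beta t/8}\cosh x\Bigr)dt,\qquad x(0)=+\infty,
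$$
driven by a Brownian motion $b$, never reaches $-\infty$. That probability equals $P(\Lambda>\lambda)$ by Theorem 2 of \cite{RR}, in its corrected form and after a change of variables, so the two formulations are the same.

\medskip

For $\beta=2$ the asymptotics go back to Tracy-Widom \cite{TW}, and the constant was established in \cite{Ehr,DKV}. Chen-Manning \cite{CM} predicted the general form. Forrester \cite{F94,F13} treated nonnegative integer $\gamma$ and conjectured the constant in general. We know of two proofs that cover all parameters. That of \cite{RRZ}, modelled on Valk\'o-Vir\'ag \cite{VV}, builds a Girsanov transformation in three steps and then controls the remaining path expectation by coupling and hitting estimates. That of Liu-Zhang \cite{LZ}, part of a study that includes the bulk and the soft edge, also gives the constant and the rate in \eqref{result}. They translate the end of the gap to the origin and express the logarithmic derivative of the gap probability through a linear statistic. They then bound the mean and variance of this statistic by combining Ward identities (loop equations) with the positive association of the ordered points. Our comparison with \cite{LZ} is based on the account of the method in Sections 1.3 and 1.4 there.

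\medskip

The present proof has the same framework as that of \cite{LZ}. The translation was already used in \cite{F94}, and loop equations have been a standard tool for log-gases since \cite{Joh}. The simplification is in the central estimate. The loop equation for the relevant statistic $U$ has leading part $U^2-\lambda$, and its other terms are pointwise $O(U)$. Testing it against
$$
\frac{U-\sqrt\lambda}{U+\sqrt\lambda}
$$
turns the leading part into a square and absorbs the rest. This bounds the mean and the variance in one line, for either sign of $\gamma$, with no positive association and no a priori estimate. Nor is any normalizing constant evaluated in proving Theorem \ref{main}. The idea of reading moment bounds directly from loop equations appears in Bourgade-Mody-Pain \cite{BMP}. Closer still is Xu's treatment of gaps in the circular ensemble \cite{Xu}, which uses Ward identities with rational multipliers, for several vector fields and up to fourth moments.

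\medskip

Section 2 derives the exact identities and Section 3 proves Theorem \ref{main}. Section 4, which the theorem does not need, recovers the value of ${\mathfrak e}(\beta,a)$.

\section{Shifted ensemble description for $\lambda_{\min}$}

Throughout we write
$$
\theta=\frac{\beta}{2},\qquad \kappa=1-\theta-\gamma,\qquad \sigma=\frac{\gamma(\gamma+1-\theta)}{\beta}.
$$
The constants $C$ and $K$, and those implied by $O(\cdot)$, depend on $\beta$ and $a$ only.

\medskip

For $s\ge0$ and $x\in(\RR_+)^n$ let
$$
\rho_s(x)=\prod_{i<j}|x_i-x_j|^{\beta}\prod_{i=1}^n(x_i+s)^{\gamma}e^{-\theta x_i},
\qquad Z(s)=\int_{(\RR_+)^n}\rho_s(x)\,dx.
$$
The substitution $\lambda_i=x_i+s$ in \eqref{density} gives
\begin{equation}\label{shift}
P(\lambda_{\min}>s)=e^{-\theta ns}\,Z(s)/Z(0).
\end{equation}
Now take $s>0$, and let $\EE$ and $\Var$ refer to the probability density $\rho_s/Z(s)$. Put
$$
u_i=\frac{s}{x_i+s},\qquad U=\sum_i u_i,\qquad Q=\sum_i u_i(1-u_i),\qquad R=\sum_i u_i^2(1-u_i).
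$$
Since $0<u_i\le1$, we have $0\le R\le Q\le U\le n$. Moreover $s\,\partial_s\rho_s=\gamma U\rho_s$ and $s\,\partial_sU=Q$, so that
\begin{equation}\label{deriv}
s\frac{d}{ds}\log Z=\gamma\,\EE U,\qquad\quad s\frac{d}{ds}\EE U=\EE Q+\gamma\Var U.
\end{equation}
Differentiation under the integral is allowed because, locally uniformly in $s>0$, $\rho_s$ is bounded by a polynomial times $e^{-\theta\sum x_i}$.

\medskip

The remaining identity is the loop equation.

\begin{lemma}\label{loop}
For every $f\in C^1([0,n])$,
\begin{equation}\label{ibp}
\EE\Bigl[\bigl(\theta(U^2+sU-ns)+(1-\theta)U-\kappa Q\bigr)f(U)\Bigr]=\EE\bigl[Rf'(U)\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Let $v_i=s(1-u_i)$ and $\partial_i=\partial/\partial x_i$. As a function of $x_i$, the product $v_if(U)\rho_s$ is absolutely continuous and vanishes at $0$ and at $\infty$. Its derivative is integrable over $(\RR_+)^n$, since $|x_i-x_j|^{\beta-1}$ is locally integrable. Hence
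$$
\int_{(\RR_+)^n}\sum_i\partial_i\bigl(v_if(U)\rho_s\bigr)\,dx=0.
$$
We have $\sum_iv_i\partial_iU=-R$, which accounts for the right side of \eqref{ibp}. For the left side, use $\partial_iv_i=u_i^2$ and $(v_i-v_j)/(x_i-x_j)=u_iu_j$ to get
$$
\frac{1}{\rho_s}\sum_i\partial_i(v_i\rho_s)=\sum_iu_i^2+2\theta\sum_{i<j}u_iu_j+\gamma Q-\theta s(n-U),
$$
and insert $\sum_iu_i^2=U-Q$ and $2\sum_{i<j}u_iu_j=U^2-U+Q$.
\end{proof}

\section{Choice of test functions}

In this section $s=t^2/n$ with $0<t\le n^{1/3}$. In particular $s\le1$ and $st\le1$. The first test function gives the only estimate we need.

\begin{lemma}\label{square}
Uniformly in this range, $\EE(U-t)^2=O(1)$.
\end{lemma}

\begin{proof}
The factor multiplying $f(U)$ in \eqref{ibp} is $\theta(U^2-t^2)+B$, where $|B|\le KU$ with $K=\theta+|1-\theta|+|\kappa|$. Taking $f(u)=(u-t)/(u+t)$ and using $R\le U$,
$$
\theta\,\EE(U-t)^2=\EE\left[\frac{2tR}{(U+t)^2}-\frac{B}{U+t}\,(U-t)\right]\le\frac12+K\,\EE|U-t|.
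$$
As $K|y|\le\frac{\theta}{2}y^2+\frac{K^2}{2\theta}$, it follows that $\EE(U-t)^2\le\theta^{-1}+K^2\theta^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $n$, put $r(t)=\EE U-t$, and let primes denote derivatives in $t$. By Lemma \ref{square}, each of $r$, $\Var U$ and $s\,\EE U$ is $O(1)$, and $\EE(U^2-t^2)=2tr+O(1)$. Note that $s\frac{d}{ds}=\frac t2\frac{d}{dt}$. Thus \eqref{ibp} with $f=1$, and the second identity in \eqref{deriv}, become
$$
\beta tr+(1-\theta)t-\kappa\,\EE Q=O(1),\qquad\quad \EE Q=\frac t2\,(1+r')+O(1).
$$
Eliminating $\EE Q$ gives
$$
2\beta r=-(\gamma+1-\theta)+\kappa r'+O(1/t).
$$
Substitute this into the first identity in \eqref{deriv}. Since $r'/t=(r/t)'+O(t^{-2})$,
\begin{equation}\label{logder}
(\log Z)'=2\gamma+\frac{2\gamma r}{t}
=2\gamma-\frac{\sigma}{t}+\frac{\gamma\kappa}{\beta}\Bigl(\frac rt\Bigr)'+O(t^{-2}).
\end{equation}
Now integrate from $t$ to $n^{1/3}$, and use \eqref{shift} and $r/t=O(1/t)$. Collecting the terms that do not depend on $t$ into a real number $c_n$, we obtain
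\begin{equation}\label{finite}
\Bigl|\log P(n\lambda_{\min}>t^2)+\theta t^2-2\gamma t+\sigma\log t-c_n\Bigr|\le\frac Ct,
\qquad 0<t\le n^{1/3}.
\end{equation}

It remains to let $n\uparrow\infty$. Since $\Lambda>0$, there is a $t_0>0$ such that $P(\Lambda>t_0^2)>0$ and $t_0^2$ is not an atom of $\Lambda$. Then \eqref{limit} and \eqref{finite} at $t=t_0$ show that $(c_n)$ is bounded. Passing to the limit along a subsequence on which $c_n\to c\in\RR$, we find
$$
\Bigl|\log P(\Lambda>t^2)+\theta t^2-2\gamma t+\sigma\log t-c\Bigr|\le\frac Ct
$$
whenever $t^2$ is not an atom of $\Lambda$, and hence for all $t>0$ by right continuity. With $t=\sqrt\lambda$ this is \eqref{result}, where ${\mathfrak e}(\beta,a)=e^c$.
\end{proof}

\section{Constant factor}

The restriction $t\le n^{1/3}$ served only to make the term $sU$ in \eqref{ibp} negligible. If that term is kept, the integration can be continued to $s=\infty$, where $Z$ reduces to a Selberg integral. Fixing a constant at such a degenerate endpoint is a known device, used in \cite{DIK} and in \cite{LZ,Xu}. Define
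$$
g(y)=\frac{1-e^{-\gamma y}}{(e^y-1)(1-e^{-\theta y})},\qquad
h(y)=\frac1y\Bigl(g(y)-\frac{\gamma}{\theta y}+\sigma e^{-y}\Bigr).
$$
Near zero $g(y)=\frac{\gamma}{\theta y}-\sigma+O(y)$, and $g$ decays exponentially at infinity because $\gamma>-1$. So $h$ is bounded and integrable on $(0,\infty)$.

\begin{proposition}\label{constant}
The constant in Theorem \ref{main} is
\begin{equation}\label{value}
{\mathfrak e}(\beta,a)=2^{\gamma\kappa/\beta}\,\theta^{-\sigma}\exp\int_0^\infty h(y)\,dy.
\end{equation}
Moreover, for all $n\ge1$ and $s>0$, with $\mu\in(0,n)$ the positive root of $\mu^2+s\mu=ns$,
\begin{equation}\label{uniform}
\log P(\lambda_{\min}>s)=-\theta ns+G_n(\mu)+\log{\mathfrak e}(\beta,a)+O(1/\mu),
\end{equation}
where
$$
G_n(\mu)=\gamma\mu-\gamma n\log\Bigl(1-\frac{\mu}{n}\Bigr)-\sigma\log\mu
+\frac{\gamma\kappa}{\beta}\log\Bigl(1-\frac{\mu}{2n}\Bigr).
$$
\end{proposition}

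The constant was first determined for all parameters in \cite{LZ}, in terms of the Barnes double gamma function. For the regime of \eqref{uniform} in which $s/n$ is fixed, see \cite{F13}.

\begin{proof}
{\em Step 1} repeats Section 3 with $\mu$ in place of $t$. We have the factorization $U^2+sU-ns=(U-\mu)(U+\mu+s)$. In \eqref{ibp} take $f(u)=(u-\mu)/(u+\mu+s)$, for which
$$
Rf'(U)\le\frac{2(\mu+s)U}{(U+\mu+s)^2}\le\frac12.
$$
As before $\theta\,\EE(U-\mu)^2\le\frac12+K\,\EE|U-\mu|$. Hence $\EE(U-\mu)^2=O(1)$, this time for all $n$ and $s$.

Use $\mu$ as the variable, so that $s=\mu^2/(n-\mu)$, and put $r=\EE U-\mu$ and $D=2\mu+s$. Then
$$
s\frac{d}{ds}=\frac{\mu^2}{D}\frac{d}{d\mu},\qquad
\frac{D}{\mu}=1+\frac{n}{n-\mu},\qquad
\frac1D=\frac12\Bigl(\frac1\mu-\frac1{2n-\mu}\Bigr),
$$
and in particular $|(1/D)'|\le\mu^{-2}$. Combining the case $f=1$ of \eqref{ibp} with \eqref{deriv} gives
$$
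\theta Dr+(1-\theta)\mu-\kappa\,\frac{\mu^2}{D}\,(1+r')=O(1),
$$
and so, in place of \eqref{logder},
\begin{align}
(\log Z)'=\frac{\gamma D}{\mu^2}(\mu+r)
&=\frac{\gamma D}{\mu}-\frac{\gamma(1-\theta)}{\theta\mu}+\frac{\gamma\kappa}{\theta}\,\frac{1+r'}{D}+O(\mu^{-2})\nonumber\\
&=G_n'(\mu)+\frac{\gamma\kappa}{\theta}\Bigl(\frac rD\Bigr)'+O(\mu^{-2}).\label{logder2}
\end{align}

\medskip

{\em Step 2} identifies the boundary term at $\mu=n$, that is, at $s=\infty$. The Laguerre form of Selberg's integral \cite[Proposition 4.7.3]{F10} states that
$$
Z(0)=\theta^{-n(1+\gamma)-\theta n(n-1)}\prod_{j=0}^{n-1}
\frac{\Gamma(1+\gamma+j\theta)\,\Gamma(1+(j+1)\theta)}{\Gamma(1+\theta)}.
$$
By dominated convergence, $s^{-\gamma n}Z(s)$ tends as $s\uparrow\infty$ to the same expression with $\gamma=0$. In that limit $s(1-\mu/n)=\mu^2/n\to n$ and $r/D\to0$. Integrating \eqref{logder2} from $\mu$ to $n$ therefore yields
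\begin{equation}\label{almost}
\log\frac{Z(s)}{Z(0)}=G_n(\mu)+\ell_n+O(1/\mu),
\end{equation}
where
$$
\ell_n=S_n+\gamma n\bigl(\log(\theta n)-1\bigr)+\sigma\log n+\frac{\gamma\kappa}{\beta}\log2,
\qquad S_n=\sum_{j=0}^{n-1}\log\frac{\Gamma(1+j\theta)}{\Gamma(1+\gamma+j\theta)}.
$$

\medskip

{\em Step 3} evaluates $S_n$ by Malmst\'en's formula \cite[\S12.31]{WW},
$$
\log\Gamma(1+z)=\int_0^\infty\Bigl(ze^{-y}-\frac{1-e^{-zy}}{e^y-1}\Bigr)\frac{dy}{y},\qquad z>-1.
$$
With $N=\theta n$, summing the geometric series gives
\begin{align*}
S_n&=\int_0^\infty\bigl(g(y)(1-e^{-Ny})-\gamma ne^{-y}\bigr)\frac{dy}{y}\\
&=\int_0^\infty h(y)(1-e^{-Ny})\,dy-\sigma\int_0^\infty e^{-y}(1-e^{-Ny})\frac{dy}{y}\\
&\qquad+\frac{\gamma}{\theta}\int_0^\infty\Bigl(\frac{1-e^{-Ny}}{y}-Ne^{-y}\Bigr)\frac{dy}{y}.
\end{align*}
The first of these three integrals is $\int_0^\infty h+O(1/n)$, since $h$ is bounded. By the identity $\int_0^\infty(e^{-y}-e^{-wy})\,dy/y=\log w$, the second equals $\log(1+N)$ and the third equals $-\int_0^N\log w\,dw=N-N\log N$. Consequently
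$$
\ell_n=\frac{\gamma\kappa}{\beta}\log2-\sigma\log\theta+\int_0^\infty h(y)\,dy+O(1/n).
$$
As $\mu<n$, \eqref{shift} and \eqref{almost} now prove \eqref{uniform} with the right side of \eqref{value} as the constant. Finally take $s=\lambda/n$, with $\lambda>0$ not an atom of $\Lambda$, and let $n\uparrow\infty$. Then $\mu\to\sqrt\lambda$ and $G_n(\mu)\to2\gamma\sqrt\lambda-\frac{\sigma}{2}\log\lambda$, so this constant is the one in \eqref{result}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMP} P. Bourgade, K. Mody, M. Pain. Optimal local law and central limit theorem for $\beta$-ensembles. {\em Comm. Math. Phys.} {\bf 390} (2022), 1017--1079.

\bibitem{CM} Y. Chen, S. M. Manning. Asymptotic level spacing of the Laguerre ensemble: a Coulomb fluid approach. {\em J. Phys. A} {\bf 27} (1994), 3615--3620.

\bibitem{DIK} P. Deift, A. Its, I. Krasovsky. Asymptotics of the Airy-kernel determinant. {\em Comm. Math. Phys.} {\bf 278} (2008), 643--678.

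\bibitem{DKV} P. Deift, I. Krasovsky, J. Vasilevska. Asymptotics for a determinant with a confluent hypergeometric kernel. {\em Int. Math. Res. Not.} (2011), 2117--2160.

\bibitem{Ehr} T. Ehrhardt. The asymptotics of a Bessel-kernel determinant which arises in random matrix theory. {\em Adv. Math.} {\bf 225} (2010), 3088--3133.

\bibitem{F94} P. J. Forrester. Exact results and universal asymptotics in the Laguerre random matrix ensemble. {\em J. Math. Phys.} {\bf 35} (1994), 2539--2551.

\bibitem{F10} P. J. Forrester. {\em Log-Gases and Random Matrices.} Princeton University Press, 2010.

\bibitem{F13} P. J. Forrester. Asymptotics of spacing distributions at the hard edge for $\beta$-ensembles. {\em Random Matrices Theory Appl.} {\bf 2} (2013); arXiv:1208.2388.

\bibitem{Joh} K. Johansson. On fluctuations of eigenvalues of random Hermitian matrices. {\em Duke Math. J.} {\bf 91} (1998), 151--204.

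\bibitem{LZ} J. Liu, L. Zhang. Large-gap asymptotics for $\beta$-ensembles. Preprint (2026), arXiv:2612.43767.

\bibitem{RR} J. A. Ram\'irez, B. Rider. Diffusion at the random matrix hard edge. {\em Comm. Math. Phys.} {\bf 288} (2009), 887--906. Erratum, {\bf 307} (2011), 561--563.

\bibitem{RRZ} J. A. Ram\'irez, B. Rider, O. Zeitouni. Hard edge tail asymptotics. {\em Electron. Commun. Probab.} {\bf 16} (2011), 741--752.

\bibitem{TW} C. A. Tracy, H. Widom. Level spacing distributions and the Bessel kernel. {\em Comm. Math. Phys.} {\bf 161} (1994), 289--309.

\bibitem{VV} B. Valk\'o, B. Vir\'ag. Large gaps between random eigenvalues. {\em Ann. Probab.} {\bf 38} (2010), 1263--1279.

\bibitem{WW} E. T. Whittaker, G. N. Watson. {\em A Course of Modern Analysis}, 4th edition. Cambridge University Press, 1927.

\bibitem{Xu} T. Xu. Gap probabilities for the circular $\beta$-ensemble. Preprint (2026), arXiv:2612.48946.

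\end{thebibliography}

\end{document}
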